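# The exact range of the Wilks phenomenon for an empirical likelihood goodness-of-fit test in multiresponse regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the integrated empirical likelihood statistic to have its usual normal limit when a parametric or semi-parametric multiresponse regression model is tested. The condition links the bandwidth $h$ to the tails of the errors, of which only uniformly integrable second moments are assumed. For a $d$-dimensional covariate and errors with four moments, it reduces to $nh^{3d/2}\to\infty$. Beyond this boundary the statistic acquires a positive drift, whose leading term we find. For parametric models it remains asymptotically normal after recentring whenever $nh^d/\log n\to\infty$, and it is infinite when $nh^d$ is a small multiple of $\log n$. A wild bootstrap covers the extended range for symmetric errors, but no bounded multiplier distribution does so for skewed errors. Nuisance functions may be estimated from the same sample, at a rate that cannot be relaxed.

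*Keywords:* Bartlett factor; empirical likelihood; goodness of fit; heavy tails; semi-parametric regression; wild bootstrap; Wilks phenomenon

## 1. Introduction

Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be a random sample with covariate in $R^d$ and response in $R^k$. Write $m(x)=E(Y_i|X_i=x)$, $\epsilon_i=Y_i-m(X_i)$ and $\Sigma(x)=\mathrm{Var}(\epsilon_i|X_i=x)$. We wish to test
$$H_0: m(\cdot)=m(\cdot,\theta_0,g_0)\quad\text{for some }(\theta_0,g_0),\tag{1.1}$$
where $\theta_0$ is a vector and $g_0$ is a nuisance function. Parametric, partially linear, single index and additive models all have this form.

Chen and Van Keilegom (2009), hereafter CVK, test (1.1) by integrating a kernel-localized empirical likelihood (EL) ratio over the covariate. Their main theorem states that the resulting statistic $\Lambda_n$ satisfies
$$h^{-d/2}(\Lambda_n-k)\xrightarrow{d}N(0,\sigma^2).\tag{1.2}$$
With a common bandwidth $h$ for all responses, $\sigma^2$ is known, which is the Wilks phenomenon. They assume six moments and $nh^{3d/2}/\log^4n\to\infty$. They also assume $nh^{d+2r}=O(1)$ and $d<4r$, where $r$ is the order of the kernel.

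The method combines the EL of Owen (1990) with the kernel testing approach of Härdle and Mammen (1993) and Zheng (1996). Related EL tests are due to Chen, Härdle and Li (2003), Tripathi and Kitamura (2003) and Fan and Zhang (2004). All of these papers give sufficient conditions; the last, for instance, smooths over a scalar variable with $h\asymp n^{-\eta}$ and $\eta<1/2$. Recent work has turned to other statistics. Escanciano (2026) accommodates machine-learning estimators by orthogonalization and cross-fitting, and Sang, Lin and Zhu (2026) obtain a normal limit for a spectral statistic under four moments. We know of no necessary and sufficient condition for (1.2).

Sharp results exist in neighbouring problems. Portnoy (1988) established the Wilks limit in exponential families with $p=o(n^{2/3})$ parameters, and He, Meng, Zeng and Xu (2021) found exact dimension thresholds for several classical likelihood ratio tests. Hall and Wang (2004) identified the leading error term in the central limit theorem for Student's statistic under minimal moment conditions. We follow their idea of seeking a leading term that remains meaningful for heavy tails. With four moments, our leading term is the Bartlett factor of DiCiccio, Hall and Romano (1991), in the kernel form studied by Chen and Qin (2000).

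Our main result is an exact criterion for (1.2). Suppose, for illustration, that $\epsilon_i=\Sigma^{1/2}(X_i)e_i$ with $e_i$ independent of $X_i$ and of finite variance. Then (1.2) holds if and only if
$$nh^d\to\infty\qquad\text{and}\qquad nh^{d/2}\,E\log\Big\{1+\frac{|e_1|^4}{(nh^d)^2}\Big\}\to0 .$$
This is true for the statistic of CVK when $d\le3$, and in every dimension after a small change in the centring of the residuals. No upper bound on $h$ is needed beyond $h\to0$. The analysis also shows that the theorem of CVK needs two corrections, one for $d\ge4$ and one in the rate required of the estimator of $g_0$.

Section 2 defines the statistics. Section 3 states the criterion, the expansion behind it, and the results on power and the bootstrap. Section 4 treats particular models, and Section 5 contains the assumptions and the proofs.

## 2. The test statistic

Let $m_0=m(\cdot,\theta_0,g_0)$, and let $\hat m_0=m(\cdot,\hat\theta,\hat g)$ be the fit under $H_0$. For a kernel $K$, put $K_h(u)=h^{-d}K(u/h)$. The $l$th response has bandwidth $h_l$, with $h_l/h\to\beta_l\in(0,\infty)$. Throughout, $N=nh^d$, and $|\cdot|$ is the Euclidean norm of a vector, matrix or array. Define the $k\times k$ matrices
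$$W_i(x)=h^d\,\mathrm{diag}\{K_{h_l}(x-X_i)\},\qquad W(u)=\mathrm{diag}\{K_{\beta_l}(u)\}.$$
The smoothed fit is $\tilde m(x)=\{\sum_jW_j(x)\}^{-1}\sum_jW_j(x)\hat m_0(X_j)$, a component being set to zero if its denominator vanishes.

We consider two kinds of local residual,
$$\hat Q_{i,1}(x)=W_i(x)\{Y_i-\tilde m(x)\},\qquad \hat Q_{i,0}(x)=W_i(x)\{Y_i-\hat m_0(X_i)\}.$$
The first is that of CVK. The second centres each response at its own fitted value, as in Zheng (1996). For $\iota\in\{0,1\}$, the local EL ratio in dual form and the test statistic are
$$\ell_\iota(x)=2\sup_{\lambda\in R^k}\sum_{i=1}^n\log\{1+\lambda^{\mathrm T}\hat Q_{i,\iota}(x)\}\in[0,\infty],\qquad \Lambda_{n,\iota}=\int\ell_\iota(x)\pi(x)\,dx .$$
Here $\log u=-\infty$ for $u\le0$, and $\pi$ is a probability density vanishing outside a compact set $S$.

Let $S^+$ be a compact neighbourhood of $S$. The estimation error enters through the vector $\Delta\in R^{nk}$ with blocks
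$$\Delta_i=\{\hat m_0(X_i)-m_0(X_i)\}\,I(X_i\in S^+).$$
Assumption (B) in Section 5 asks essentially that $|\Delta|^2$, and the Gaussian width of a set containing $\Delta$, be $o_p(h^{-d/2})$.

## 3. Main results

Let $f$ be the design density and $\dot m_0$ the Jacobian of $m_0$. Put
$$V(x,u)=f(x)\int W(v)\Sigma(x)W(v+u)\,dv,\qquad V(x)=V(x,0),$$
$$\sigma^2=2\iint|V^{-1/2}(x)V(x,u)V^{-1/2}(x)|^2\pi^2(x)\,du\,dx,$$
$$a(x)=f(x)\int|V^{-1/2}(x)W(u)\dot m_0(x)u|^2du,\qquad a_0=\int a(x)\pi(x)\,dx .$$
The constant $a_0$ is used only when $\iota=1$. It is positive unless $\dot m_0=0$ almost everywhere on $\{\pi>0\}$. With equal bandwidths, $\sigma^2$ is the known constant $2k\int(K*K)^2\,(\int K^2)^{-2}\int\pi^2$ found by CVK.

The standardized local errors are $\xi_i(x)=N^{-1/2}V^{-1/2}(x)W_i(x)\epsilon_i$. The criterion is expressed through
$$D(x)=nE\log\{1+|\xi_1(x)|^4\},\qquad D_n=\int D(x)\pi(x)\,dx .$$

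**Theorem 3.1.** *Assume (A.1)–(A.4) and (B) of Section 5, and let $H_0$ hold.*

*(i) Let $\iota=0$, or let $\iota=1$ and $d\le3$. Then $h^{-d/2}(\Lambda_{n,\iota}-k)\xrightarrow{d}N(0,\sigma^2)$ if and only if*
$$N\to\infty\quad\text{and}\quad h^{-d/2}D_n\to0.\tag{3.1}$$

*(ii) Suppose that (3.1) holds and $a_0>0$. Then $h^{-d/2}(\Lambda_{n,1}-k)$ converges in distribution to $N(-a_0,\sigma^2)$ if $d=4$, and in probability to $-\infty$ if $d\ge5$.*

*(iii) There is $c>0$ such that $P(\Lambda_{n,\iota}=\infty)\to1$ whenever $N\le c\log n$.*

**Corollary 3.1.** *Condition (3.1) always implies $nh^{3d/2}\to\infty$. In the following statements, the conditions on the errors are uniform in $x\in S^+$.*

*(a) If $E(|\epsilon_1|^4|X_1=x)$ is bounded, (3.1) is equivalent to $nh^{3d/2}\to\infty$.*

*(b) If $E(|\epsilon_1|^p|X_1=x)$ is bounded for some $2<p<4$, (3.1) follows from $nh^{d(p-1)/(p-2)}\to\infty$.*

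*(c) If $P(|\epsilon_1|>t|X_1=x)\asymp t^{-p}$ for large $t$, (3.1) is equivalent to $nh^{d(p-1)/(p-2)}\to\infty$ when $2<p<4$, and to $nh^{3d/2}/\log n\to\infty$ when $p=4$.*

**Remark 3.1 (Dimension).** Take a linear model with non-zero slope, normal errors, $r=2$, $4\le d\le7$ and $h=n^{-1/(d+4)}$. This setting is allowed in Theorem 3.1 of CVK, but part (ii) shows that (1.2) fails. The variation of $m_0$ within a window inflates the variance by which the EL studentizes, while leaving the sum of the residuals unchanged. The statistic $\Lambda_{n,0}$ is free of this effect.

We next describe the statistic beyond the range (3.1). For a standard normal variable $Z$ and $t\ge0$, let
$$\psi(t)=E\sup_{\lambda\in R}\{2\lambda Z-\lambda^2+2\log(1+\lambda t)\}-1 .$$
This is the mean change in the likelihood ratio caused by one observation of size $t$. Define $b_n=\int b(x)\pi(x)\,dx$, where
$$b(x)=nE\psi(|\xi_1(x)|)-\tfrac13\big|nE\{\xi_1(x)^{\otimes3}I(|\xi_1(x)|\le1)\}\big|^2 .$$

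**Theorem 3.2.** *Assume (A.1)–(A.4), (B), $H_0$ and $N/\log n\to\infty$. Then $b_n\asymp D_n$, $D_n\to0$ and $\liminf ND_n>0$. There are variables $Z_n\xrightarrow{d}N(0,\sigma^2)$ and functions $\mu_n$ of the design such that*
$$\Lambda_{n,\iota}=\mu_n+h^{d/2}Z_n+O_p(h^{d/2}D_n^{1/2}|\Delta|)+o_p(h^{d/2}),\tag{3.2}$$
$$\mu_n=k+b_n-\iota a_0h^2+o_p(b_n+\iota h^2).\tag{3.3}$$
*The $O_p$ term in (3.2) is always $o_p(b_n+h^{d/2})$. If $D_n|\Delta|^2=o_p(1)$, as for parametric models, then $h^{-d/2}(\Lambda_{n,\iota}-\mu_n)\xrightarrow{d}N(0,\sigma^2)$.*

By Theorem 3.1(iii), the condition $N/\log n\to\infty$ cannot be replaced by $N\ge c\log n$ for small $c$.

For the power, consider
$$H_{1n}:\ Y_i=m_0(X_i)+c_n\Gamma_n(X_i)+\epsilon_i,\qquad c_n=n^{-1/2}h^{-d/4},$$
where the law of $(X_i,\epsilon_i)$ is fixed and the $\Gamma_n$ are uniformly bounded and converge pointwise to $\Gamma$. As in CVK, the assumption on the fit is imposed under $H_{1n}$, so that $m_0$ is the member of the model targeted by the fit.

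**Theorem 3.3.** *Assume (A.1)–(A.4), (B) and (3.1). Let $\iota=0$, or let $\iota=1$ and $d\le3$. Under $H_{1n}$,*
$$h^{-d/2}(\Lambda_{n,\iota}-k)\xrightarrow{d}N(\beta_\Gamma,\sigma^2),\qquad \beta_\Gamma=\int\Gamma^{\mathrm T}V^{-1}\Gamma f^2\pi .$$

**Remark 3.2 (Rate of the null fit).** The requirement $|\Delta|^2=o_p(h^{-d/2})$ cannot be weakened to $O_p(h^{-d/2})$. Under $H_0$, take $\hat m_0=m_0\pm c_n\Gamma$ with $\Gamma$ smooth and an independent random sign. The proof of Theorem 3.3 then gives the limit $N(\beta_\Gamma,\sigma^2)$. This estimator is unbiased and has uniform error $o(N^{-1/2})$, so conditions (B.1)–(B.5) of CVK do not exclude it. Our (B) therefore has to replace those conditions, and is not implied by them.

Finally, let $\omega_1,\dots,\omega_n$ be bounded i.i.d. multipliers with mean 0 and variance 1, independent of the data. Let $\Lambda_n^*$ be $\Lambda_{n,0}$ computed from the vectors $\omega_i\hat Q_{i,0}(x)$, without refitting. Write $\hat q_\alpha$ for its upper $\alpha$-quantile given the data, $P_n=P(\Lambda_{n,0}>\hat q_\alpha)$, and $z_\alpha=\Phi^{-1}(1-\alpha)$.

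**Theorem 3.4.** *Assume (A.1)–(A.3), (B) and $N/\log n\to\infty$.*

*(i) If (3.1) holds, then $P_n\to\alpha$ under $H_0$, and $P_n\to\Phi(\beta_\Gamma/\sigma-z_\alpha)$ under $H_{1n}$.*

*(ii) Suppose that $\epsilon_i$ and $-\epsilon_i$ have the same law given $X_i$, that $\omega_i=\pm1$, and that $D_n|\Delta|^2=o_p(1)$. Then $P_n\to\alpha$ under $H_0$, whether or not (3.1) holds.*

*(iii) Suppose that (A.3) holds with fourth powers, and that the errors are skewed in the sense that*
$$\liminf N\int|nE\,\xi_1(x)^{\otimes3}|^2\pi(x)\,dx>0 .$$
*Then, under $H_0$ and for every multiplier law, $P_n\to\alpha$ if and only if $nh^{3d/2}\to\infty$. If $nh^{3d/2}\to0$, then $P_n\to0$.*

**Remark 3.3 (Skewed errors).** For $k=1$, the skewness condition holds if $\int K^3\neq0$ and $E(\epsilon_1^3|X_1=x)$ is continuous and not almost everywhere zero on $\{\pi>0\}$. We do not provide a calibration for skewed errors outside the range (3.1). Part (iii) shows that this bootstrap cannot supply one.

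## 4. Examples

We verify (B) under $H_0$ for several models. Below, $M_n\to\infty$ arbitrarily slowly, and $w$ is the Gaussian width defined in (B).

### 4.1. Parametric models

Let $m(x,\theta)$ be Lipschitz in $\theta$ near $\theta_0$, uniformly on $S^+$, and let $\hat\theta-\theta_0=O_p(n^{-1/2})$. Then $|\Delta|=O_p(1)$ and $\max_i|\Delta_i|=O_p(n^{-1/2})$. The values of $\Delta$ corresponding to $|\theta-\theta_0|\le M_nn^{-1/2}$ form a set of width $O(M_n)$, by the Sudakov–Fernique inequality. So (B) holds for every $h\to0$.

### 4.2. Partially linear and additive models

Suppose that the fit is a least squares projection on $p_n$ basis functions, with leverages uniformly $O_p(p_n/n)$, and that $\Sigma$ is bounded. Suppose also that their span approximates $m_0$ uniformly within $r_n$, and put $t_n=p_n+nr_n^2$.

The fitting error is the sum of an element of the span with squared norm $O_p(t_n)$ and a design-dependent vector with entries $O(r_n)$. Hence $|\Delta|^2=O_p(t_n)$ and $\max_i|\Delta_i|=O_p(t_nn^{-1/2}+r_n)$, and we may take a set of width $O(M_nt_n)$. For $N\ge1$, (B) follows from $t_n=o(h^{-d/2})$.

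For splines and twice differentiable univariate components, one can take $t_n\asymp n^{1/5}$. With four moments, (1.2) then holds for $\Lambda_{n,0}$ in every dimension whenever
$$n^{-2/(3d)}\ll h\ll n^{-2/(5d)}.\tag{4.1}$$

### 4.3. Single index models, monotone regression and variable selection

Suppose that $\hat m_0$ is uniformly consistent on $S^+$. Suppose also that, with probability tending to one, it lies in a class whose sup-norm entropy at scale $u$ is $O(u^{-\nu})$, with $0<\nu<2$. If $|\Delta|^2=O_p(n\delta_n^2)$ with $\delta_n\ge n^{-1/(2+\nu)}$, Dudley's entropy bound gives a set of width
$$O\{n^{1/2}(M_n\delta_n)^{1-\nu/2}\}=O(M_nn\delta_n^2).$$
Thus (B) holds if $n\delta_n^2=o(h^{-d/2})$.

Single index and monotone fits with two bounded derivatives have $\nu=1/2$, and the rate $\delta_n=n^{-2/5}$ leads again to (4.1). A function of $d_1$ selected covariates with smoothness $s>d_1/2$ has $\nu=d_1/s$.

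### 4.4. Joint tests of the mean and the variance

For a scalar response $Z_i$, take $Y_i=(Z_i,Z_i^2)^{\mathrm T}$. The six moments of CVK then amount to twelve moments of $Z_i$. By Corollary 3.1, eight bounded conditional moments give (3.1) on the whole range $nh^{3d/2}\to\infty$. Any order $q\in(4,8)$ suffices if $nh^{d(q-2)/(q-4)}\to\infty$.

## 5. Assumptions and proofs

*Assumptions.*

(A.1) $K$ is continuous and even, vanishes outside $[-1,1]^d$, and has $\int K=1$ and $K(0)>0$. Also $h\to0$ and $h_l/h\to\beta_l\in(0,\infty)$.

(A.2) $\pi$ is bounded. On $S^+$, $f$ is continuous and positive, and $\Sigma$ is continuous and positive definite.

(A.3) $\sup_{x\in S^+}E\{|\epsilon_1|^2I(|\epsilon_1|>t)\,|\,X_1=x\}\to0$ as $t\to\infty$.

(A.4) If $\iota=1$, then $m_0$ is continuously differentiable on $S^+$.

(B) $\max_i|\Delta_i|=o_p(1)$ and $|\Delta|^2=o_p(h^{-d/2})$. There are sets $\mathcal D_n\subset R^{nk}$, containing 0 and depending only on the design, with $P(\Delta\in\mathcal D_n)\to1$ and $w(\mathcal D_n)=o_p(h^{-d/2})$. Here $w(\mathcal D)=E\sup_{v\in\mathcal D}v^{\mathrm T}Z$ with $Z$ standard normal in $R^{nk}$.

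Besides the Bernstein, Chernoff, Rosenthal and Efron–Stein inequalities, we use two published results.

- **Dependency graphs** (Chen and Shao (2004), Theorem 2.7). Suppose that $m$ centred variables have a dependency graph of bounded degree and third absolute moments at most $\theta^3$, and that their sum has variance 1. Then the sum is within Kolmogorov distance $Cm\theta^3$ of $N(0,1)$.
- **Talagrand's comparison inequality** (Vershynin (2018), Corollary 8.6.3). If a centred process satisfies $\|X_v-X_{v'}\|_{\psi_2}\le A|v-v'|$ on $\mathcal D$, where $\|\cdot\|_{\psi_2}$ is the sub-Gaussian norm, then $E\sup_{\mathcal D}X_v\le CAw(\mathcal D)$.

Except in the proof of Theorem 3.1(iii), we assume $N\to\infty$. The letters $c,C$ denote positive constants, and inequalities are meant for large $n$.

Choose $R$ so that $W_i(x)=0$ unless $X_i$ lies in the window $x+[-Rh,Rh]^d$, and let $\mathcal I(x)$ index the points in this window. Let $\eta_n\to0$ so slowly that $\eta_n^{d+2}N/\log N\to\infty$, and that $\eta_n^{d+2}N/\log n\to\infty$ in case $N/\log n\to\infty$. Partition $R^d$ into cubes of side $\eta_nh$.

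Let $S_n$ consist of those $x\in S$ for which every cube meeting the window contains $1\pm\eta_n$ times its expected number of design points. Chernoff's bound gives
$$\sup_{x\in S}P(x\notin S_n)=o(1/N),\qquad P(S_n=S)\to1\ \text{ if }N/\log n\to\infty.\tag{5.1}$$
For $x\in S_n$, sums over the window are Riemann sums. So $\#\mathcal I(x)\le CN$ and, uniformly,
$$N^{-1}\sum_iW_i(x)\to f(x)I_k,\qquad N^{-1}\sum_iW_i(x)\Sigma(X_i)W_i(x+hu)\to V(x,u).\tag{5.2}$$

We write $E_X,P_X$ for conditioning on the design, and often drop the argument $x$. In Lemmas 5.2–5.5, all estimates are uniform in the design and in $x\in S_n$. Put $y_i=\xi_i+\delta_i$, where
$$\delta_i=\iota N^{-1/2}V^{-1/2}W_i\Big\{m_0(X_i)-\Big(\sum_jW_j\Big)^{-1}\sum_jW_jm_0(X_j)\Big\}.$$
Since $K$ is even, the expression in braces is $\dot m_0(x)(X_i-x)+o(h)$ when $\iota=1$. Therefore
$$\sum_i\delta_i=0,\qquad|\delta_i|\le C\iota hN^{-1/2},\qquad\sum_i|\delta_i|^2=\iota h^2\{a(x)+o(1)\}.\tag{5.3}$$
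By (A.3), for each fixed $\tau>0$,
$$E_X|\xi_i|^2\le C/N,\qquad\max_iE_X|\xi_i|^2I(|\xi_i|>\tau)=o(1/N).\tag{5.4}$$

A centred variable with variance bounded below and uniformly integrable square has a negative part whose mean is bounded below. Hence there are $c_0,C_0>0$ with
$$P(v^{\mathrm T}\epsilon_1\le-c_0,\ |\epsilon_1|\le C_0\,|\,X_1=x)\ge c_0\qquad(|v|=1,\ x\in S^+).\tag{5.5}$$
Let $D_X=\sum_iE_X\log(1+|\xi_i|^4)$. From (5.4), (5.5) and $\log(1+t^4)\le C\min(t^2,t^4)$ we obtain $c/N\le D_X=o(1)$. The same bounds hold for $D(x)$, uniformly on $S$.

**Lemma 5.1.** *For $s,y\in R^k$, let*
$$\Psi(s,y)=\sup_\lambda\{2\lambda^{\mathrm T}s-|\lambda|^2+2\log(1+\lambda^{\mathrm T}y)\}-|s|^2 .$$
*The maximizer has norm at most $1+|s|$, and $|\nabla_s\Psi|\le C(1+|s|)$. For $Z\sim N(0,I_k)$, $E\Psi(Z,y)=\psi(|y|)$. The function $\psi$ is Lipschitz, $\psi(t)\sim t^4/2$ as $t\to0$, and $\psi(t)\asymp\log(1+t^4)$ on $(0,\infty)$.*

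**Proof.** The maximizer solves $\lambda-s=y/(1+\lambda^{\mathrm T}y)$, so $\lambda^{\mathrm T}(\lambda-s)<1$. This and $\nabla_s\Psi=2(\lambda-s)$ give the two bounds. Rotation invariance reduces the rest to $k=1$, and dominated convergence gives $\psi(0+)=0$.

At the maximum, $v=\lambda+1/t>0$ solves $v-1/v=Z+1/t$. Differentiating the supremum in $t$ gives
$$\psi'(t)=\frac2t\Big\{1-\frac1tE\frac1v\Big\}.$$
Now $d(1/v)/dZ=-1/(1+v^2)$, so Gaussian integration by parts yields $E(Z/v)=-E(1+v^2)^{-1}$. Since $Z/v=1-v^{-2}-(tv)^{-1}$, it follows that
$$\psi'(t)=\frac2t\,E\frac1{v^2(1+v^2)}>0 .$$
The first formula gives $\psi'(t)\sim2/t$ as $t\to\infty$. As $t\to0$ we have $tv\to1$. Moreover, $v\ge1/(2t)$ when $Z\ge-1/(2t)$, and $1/v\le1+|Z|+1/t$ always. The second formula therefore gives $\psi'(t)\sim2t^3$. The remaining claims follow. $\square$

**Lemma 5.2.** *There are events $\mathcal E_x$, determined by $\epsilon_iI(|\epsilon_i|\le C_0)$ for $i\in\mathcal I(x)$, with $P_X(\mathcal E_x^c)\le Ce^{-cN}$ and the following property. On $\mathcal E_x$, let $y_i'$ be any vectors with $|y_i'-\xi_i|\le cN^{-1/2}$ whenever $|\epsilon_i|\le C_0$. Then $\sum_i\log(1+\lambda^{\mathrm T}y_i')$ is finite only for $|\lambda|\le CN^{1/2}$, and its Hessian is at most $-cI_k$ throughout its domain.*

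*If $N/\log n\to\infty$, then with probability tending to one $S_n=S$ and all the events $\mathcal E_x$ occur.*

**Proof.** Fix a small $\eta>0$ and a finite $\eta$-net of the unit sphere. Let $B_x$ be the cube containing $x$ in the grid of side $\eta h$. Define $\mathcal E_x$ as the event that, for each $v$ in the net, at least $c_1N$ indices satisfy
$$X_i\in B_x,\qquad|\epsilon_i|\le C_0,\qquad v^{\mathrm T}\epsilon_i\le-c_0 .$$
For small $c_1$, (5.5) and Chernoff's bound give the probability estimate. There are only $O(h^{-d})$ such cubes, so a union bound and (5.1) give the last claim.

On $B_x$, the matrix $W_i(x)$ is close to the invertible matrix $W(0)$. So, if $\eta$ is small, every unit vector $v$ has at least $c_1N$ indices with $|y_i'|\le CN^{-1/2}$ and $v^{\mathrm T}y_i'\le-cN^{-1/2}$. Taking $v=\lambda/|\lambda|$ bounds the domain. For these indices $1+\lambda^{\mathrm T}y_i'\le C$ on the domain, and hence
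$$\sum_i\frac{(v^{\mathrm T}y_i')^2}{(1+\lambda^{\mathrm T}y_i')^2}\ge c.\qquad\square$$

Let $G(\lambda)=\sum_i\log(1+\lambda^{\mathrm T}y_i)$. On $\mathcal E_x$, let $\lambda(x)$ be its maximizer and $L(x)=2G\{\lambda(x)\}$. Off $\mathcal E_x$, set both equal to zero. Strong concavity gives $|\lambda(x)|^2\le CL(x)$.

**Lemma 5.3.** *We have $E_XL^p\le C_p$ for every $p\ge1$, and $P_X\{|\lambda(x)|>r\}\le Ce^{-cr^2}$ for every $r>0$. Moreover, uniformly on bounded sets of $\lambda$,*
$$G(\lambda)=\lambda^{\mathrm T}\sum_i\xi_i-\tfrac12|\lambda|^2+o_p(1),\qquad\nabla^2G(\lambda)=-I_k+o_p(1),\tag{5.6}$$
*and $L=|\sum_i\xi_i|^2+o_p(1)$.*

**Proof.** Take $C_1$ large and $C_1N^{-1/2}\le\tau\le1$. Call $i$ an *outlier* if $|\xi_i|>\tau$. Let $O_i$ be the indicator of this event, and put
$$\bar y_i=(1-O_i)y_i,\qquad\bar U=\sum_i\bar y_i,\qquad J=\sum_iO_i,\qquad M=\sum_iO_i\log(1+|y_i|).$$
Outliers have $|\epsilon_i|>C_0$, so Lemma 5.2 applies to $\bar G(\lambda)=\sum_i\log(1+\lambda^{\mathrm T}\bar y_i)$. On $\mathcal E_x$, both $\bar G(\lambda)$ and $\lambda^{\mathrm T}\nabla\bar G(\lambda)$ are thus at most $\lambda^{\mathrm T}\bar U-c|\lambda|^2$.

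At the maximizer of $G$,
$$\lambda^{\mathrm T}\nabla\bar G(\lambda)=-\sum_i\frac{O_i\,\lambda^{\mathrm T}y_i}{1+\lambda^{\mathrm T}y_i}\ge-J .$$
Also $\log(1+\lambda^{\mathrm T}y_i)\le|\lambda|+\log(1+|y_i|)$. With $C$ independent of $\tau$, we obtain
$$|\lambda(x)|\le C(|\bar U|+J^{1/2}),\qquad L\le C(|\bar U|^2+J^2+M).\tag{5.7}$$

For $\tau=1$, the variables $|\bar U|$, $J$ and $M$ have bounded exponential moments, by independence and (5.4). This bounds the moments of $L$.

Next take $\tau=1/r$ with $1\le r\le N^{1/2}/C_1$. By (5.3) and (5.4), $|E_X\bar U|\le Cr$ and $E_XJ\le Cr^2$. The summands of $\bar U$ are bounded by $2/r$ and have bounded total variance. Bernstein's and Chernoff's inequalities give $P_X\{|\lambda(x)|>Cr\}\le Ce^{-cr^2}$. Since $|\lambda(x)|\le CN^{1/2}$, the tail bound extends to all $r$ after a change of constants.

Finally, (5.2)–(5.4) give $\max_i|y_i|=o_p(1)$ and $\sum_iy_iy_i^{\mathrm T}=I_k+o_p(1)$. Taylor's formula yields (5.6), and tightness of $\lambda(x)$ yields the last claim. $\square$

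The next lemma is the key step. Define
$$b_X=\sum_iE_X\psi(|\xi_i|)-\tfrac13\Big|\sum_iE_X\xi_i^{\otimes3}I(|\xi_i|\le1)\Big|^2 .$$

**Lemma 5.4.** *We have $E_XL=k+b_X-\iota a(x)h^2+o(D_X+\iota h^2)$ and $|E_X\lambda(x)|\le CD_X^{1/2}$.*

**Proof.** Fix $\tau\in(0,1/4)$ and keep the notation of the previous proof. Constants written $C$ do not depend on $\tau$, but the symbols $O$ and $o$ applied to $D_X$ may. Let $\bar L,\bar\lambda$ be the analogues of $L,\lambda(x)$ for the $\bar y_i$. Note that $E_X(J+M)=O(D_X)$, and that $\bar U$ has bounded moments of all orders.

*Step 1: the outliers.* Let $L_i$ be computed from $y_i$ and the $\bar y_j$ with $j\ne i$. The difference $L-\bar L-\sum_iO_i(L_i-\bar L)$ vanishes unless $J\ge2$. By (5.7), its absolute value is at most
$$C\sum_{i\ne j}O_iO_j\{1+|\bar U|^2+\log(1+|y_i|)\}.$$
When $O_i=O_j=1$, the sum $\bar U$ involves only the other indices. So this bound has mean $O(D_X^2)=o(D_X)$.

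Now condition on $O_i=1$ and $y_i=y$. Then $\bar G$, $\bar U$ and $\mathcal E_x$ depend only on the other indices, and $\bar G$ has the quadratic approximation (5.6) with linear term $\lambda^{\mathrm T}\bar U$. By (5.7) and Lemma 5.1, the maximizers defining $L_i$, $\bar L$ and $\Psi(\bar U,y)$ have norm at most $C(1+|\bar U|)$, whatever $y$ is. Consequently,
$$L_i-\bar L-\Psi(\bar U,y)\to0$$
in probability, uniformly in $y$ and $i$. This difference is bounded by $C\{1+|\bar U|^2+\log(1+|y|)\}$, so its conditional mean is $o(1)\{1+\log(1+|y|)\}$.

Lindeberg's theorem and the gradient bound in Lemma 5.1 give $E_X\Psi(\bar U,y)=\psi(|y|)+o(1)$, uniformly in $y$. As $\psi$ is Lipschitz, we conclude that
$$E_X(L-\bar L)=\sum_iE_XO_i\psi(|\xi_i|)+o(D_X).\tag{5.8}$$
Similarly, (5.7) gives $E_X|\lambda(x)-\bar\lambda|\le C\sum_iE_XO_i(1+|\bar U|)=O(D_X)$.

*Step 2: expansion of $\bar L$.* The matrix $\Omega=\sum_iE_X\bar y_i\bar y_i^{\mathrm T}$ tends to $I_k$. Replace $\bar y_i$ by $u_i=\Omega^{-1/2}\bar y_i$, so that $|u_i|\le2\tau$. This leaves $\bar L$ unchanged and multiplies $\bar\lambda$ by $\Omega^{1/2}$; we keep the name $\bar\lambda$. Put
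$$U=\sum_iu_i,\qquad A=\sum_iu_iu_i^{\mathrm T}-I_k,\qquad T=\sum_iu_i^{\otimes3},\qquad F=\sum_iu_i^{\otimes4},$$
and let $\kappa=\sum_iE_X|u_i|^4$ and $\gamma=E_XT$. Then $E_XA=0$ and $\sum_iE_X|u_i|^3\le C\kappa^{1/2}$.

By (5.4) and Cauchy–Schwarz,
$$\sum_iE_XO_i|y_i|=o(D_X^{1/2}),\qquad\sum_iE_X|\xi_i|^3I(\tau<|\xi_i|\le1)=o(D_X^{1/2}),$$
and also $\max_iE_XO_i|y_i|=o(1/N)$. Together with (5.3) and $D_X\ge c/N$, these give
$$\begin{aligned}
&\kappa=\sum_iE_X(1-O_i)|\xi_i|^4+o(D_X)\le CD_X,\\
&\gamma=\sum_iE_X\xi_i^{\otimes3}I(|\xi_i|\le1)+o(D_X^{1/2}),\\
&|E_XU|+\max_i|E_Xu_i|=o(D_X^{1/2}),\\
&\sum_i|E_Xu_i|^2=\iota a(x)h^2+o(D_X+\iota h^2).
\end{aligned}\tag{5.9}$$

Let $s=1+|U|$ and $\vartheta=|A|+(\sum_i|u_i|^4)^{1/2}$. Then
$$\max_i|u_i|\le\vartheta^{1/2},\quad|T|\le C\vartheta(1+\vartheta)^{1/2},\quad|F|\le\vartheta^2,\quad\sum_i|u_i|^5\le\vartheta^{5/2}.$$
On $\mathcal E_x$ we have $|\bar\lambda|\le Cs$ and $\bar L\le Cs^2$. Set $r=T(U,U,\cdot)-AU$ and
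$$\mathcal P=|U|^2-U^{\mathrm T}AU+\tfrac23T(U,U,U)-\tfrac12F(U,U,U,U)+|r|^2 .$$

If $\vartheta s^2\le c$ with $c$ small, then $|\bar\lambda^{\mathrm T}u_i|\le1/2$ for all $i$. The first-order condition becomes
$$\bar\lambda=U-A\bar\lambda+T(\bar\lambda,\bar\lambda,\cdot)+O(s^3\vartheta^2),$$
so that $\bar\lambda=U+r+O(s^3\vartheta^2)$. Expanding the logarithm to fourth order then gives $\bar L=\mathcal P+O(s^5\vartheta^{5/2})$. If $\vartheta s^2>c$, we use $\bar L+|\mathcal P|\le Cs^4(1+\vartheta)^3$ instead. In either case, on $\mathcal E_x$,
$$|\bar L-\mathcal P|\le Cs^9(\vartheta^{5/2}+\vartheta^3),\qquad|\bar\lambda-U|\le Cs^3\vartheta.\tag{5.10}$$
Since $E_X\vartheta^2\le C\kappa$, the second bound, (5.9) and Step 1 prove the claim about $E_X\lambda(x)$.

To integrate the first bound, use $s^9\le C\sum_{l,\pm}e^{\pm U_l}$ and $E_Xe^{\pm U_l}\le C$. Tilt $P_X$ by the normalized density $e^{\pm U_l}$. The $u_i$ remain independent, and the law of each is multiplied by $1+O(|u_i|+E_X|u_i|)$. The tilted mean of $A$ is therefore at most $C\kappa^{1/2}$ in norm. For $p=5/2$ and $p=3$, Rosenthal's inequalities bound the tilted mean of $\vartheta^p$ by $C(\kappa^{p/2}+\tau^{2p-4}\kappa)$. The complement of $\mathcal E_x$ contributes $O(e^{-cN})$, so
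$$E_X|\bar L-\mathcal P|\le C\tau D_X+o(D_X).\tag{5.11}$$

*Step 3: the mean of $\mathcal P$.* Give $U,A,T,F$ the degrees $1,2,3,4$. A joint cumulant of two or more of their entries, of total degree $j$, is at most $C\sum_iE_X|u_i|^j$ in absolute value. For $j=3$, $j=4$ and $j\ge5$, this is at most $C\kappa^{1/2}$, $C\kappa$ and $C\tau\kappa$, respectively. Also $\mathrm{Var}_XU=I_k+o(1)$, and by (5.9) the cumulants of degree three equal entries of $\gamma$ up to $o(D_X^{1/2})$.

Let $\chi=\sum_i|E_Xu_iu_i^{\mathrm T}|^2$, and let $\gamma'$ be the vector with entries $\sum_j\gamma_{ljj}$. Write $\doteq$ for equality up to an error bounded by $C\tau D_X+o(D_X)$. The moment–cumulant formula gives
$$\begin{aligned}
E_X|U|^2&\doteq k-\textstyle\sum_i|E_Xu_i|^2, & E_XU^{\mathrm T}AU&\doteq\kappa-\chi,\\
E_XT(U,U,U)&\doteq|\gamma|^2+3\kappa, & E_XF(U,U,U,U)&\doteq3\kappa,\\
E_X|AU|^2&\doteq\kappa-\chi+|\gamma'|^2+|\gamma|^2, & E_XT(U,U,AU)&\doteq|\gamma'|^2+2|\gamma|^2,\\
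E_X|T(U,U,\cdot)|^2&\doteq|\gamma'|^2+2|\gamma|^2. &&
\end{aligned}$$
Hence
$$E_X\mathcal P\doteq k-\sum_i|E_Xu_i|^2+\tfrac12\kappa-\tfrac13|\gamma|^2 .$$
Combine this with (5.8), (5.9) and (5.11), and use $\psi(t)\sim t^4/2$ on $[0,\tau]$. Letting $n\to\infty$ and then $\tau\to0$ completes the proof. $\square$

The next lemma is deterministic. It will control the effect of estimation and of the alternative.

**Lemma 5.5.** *On $\mathcal E_x$, let $e_i$ be vectors that vanish for $i\notin\mathcal I(x)$. Put*
$$\zeta=N^{1/2}\max_i|e_i|,\qquad\rho^2=N\sum_i|e_i|^2,\qquad t=\sum_ie_i,$$
*and suppose $\zeta\le c$. The EL ratio $\ell_e$ of the vectors $y_i+e_i$ satisfies*
$$|\ell_e-L-2\lambda(x)^{\mathrm T}t-B(t)|\le C(1+L)^{3/2}\rho N^{-1/2}+C\zeta\rho^2 .$$
*Here $B$ does not depend on the $e_i$, $B(0)=0$ and $|\nabla B(t)|\le C|t|$. Also $B(t)=|t|^2\{1+o_p(1)\}$ uniformly for $|t|\le1$.*

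**Proof.** Let $H(t)=2\max_\lambda\{G(\lambda)+\lambda^{\mathrm T}t\}$, with maximizer $\lambda_t$, and put $B(t)=H(t)-L-2\lambda(x)^{\mathrm T}t$. Then $\nabla B(t)=2\{\lambda_t-\lambda(x)\}$. The claims about $B$ follow from Lemma 5.2 and (5.6). Since $|t|\le C\rho$, both $H=H(t)$ and $|\lambda_t|^2$ are at most $C(L+\rho^2)$.

Let $\lambda_e$ be the maximizer defining $\ell_e$. Lemma 5.2 gives $|\lambda_e|^2\le C\ell_e$ and $|\lambda_e|+|\lambda_t|\le CN^{1/2}$. Define
$$w_i^t=(1+\lambda_t^{\mathrm T}y_i)^{-1},\qquad w_i^e=\{1+\lambda_e^{\mathrm T}(y_i+e_i)\}^{-1},\qquad\phi(w)=w-1-\log w .$$
For $w>0$ we have $\log(1+u)\le\phi(w)+wu$, with equality at $w=1/(1+u)$. The first-order conditions are $\sum_iw_i^ty_i=-t$ and $\sum_iw_i^e(y_i+e_i)=0$. They give $H=2\sum_i\phi(w_i^t)$ and $\ell_e=2\sum_i\phi(w_i^e)$. Using each set of weights in the other problem, we get
$$2\lambda_t^{\mathrm T}\sum_i(w_i^e-1)e_i\ \le\ \ell_e-H\ \le\ 2\lambda_e^{\mathrm T}\sum_i(w_i^t-1)e_i.\tag{5.12}$$

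Since $|w-1|\le\{2\phi(w)\}^{1/2}+2\phi(w)$, the sum on the right has norm at most $N^{-1/2}(\rho H^{1/2}+\zeta H)$. The sum on the left obeys the same bound with $\ell_e$ in place of $H$. As $\rho\le C\zeta N^{1/2}$, the upper bound gives
$$\ell_e\le H+C\zeta(\ell_eH)^{1/2}+C\zeta H,$$
and so $\ell_e\le CH$. With $Q=L+\rho^2$, (5.12) now yields
$$|\ell_e-H|\le C\rho N^{-1/2}Q+C\min(Q^{1/2},N^{1/2})\,\zeta N^{-1/2}Q .$$
The result follows from $\zeta\le\min(1,\rho)$ and $\rho\le C\zeta N^{1/2}$. $\square$

**Lemma 5.6.** *Let*
$$\mu_n=\int_{S_n}E_XL(x)\,\pi(x)\,dx,\qquad Z_n=h^{-d/2}\Big\{\int_{S_n}L(x)\pi(x)\,dx-\mu_n\Big\}.$$
*Then $b_n\asymp D_n$, (3.3) holds, and $Z_n\xrightarrow{d}N(0,\sigma^2)$.*

**Proof.** Let $\gamma_\tau=nE\xi_1^{\otimes3}I(|\xi_1|\le\tau)$. Apply Cauchy–Schwarz to $|\gamma_\tau|^2=nE\gamma_\tau(\xi_1,\xi_1,\xi_1)I(|\xi_1|\le\tau)$, and use $nE\xi_1\xi_1^{\mathrm T}\to I_k$. This gives
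$$|\gamma_\tau|^2\le\{1+o(1)\}\,nE|\xi_1|^4I(|\xi_1|\le\tau).\tag{5.13}$$
Choose $\tau$ so that $\psi(t)\ge0.4t^4$ on $[0,\tau]$. As in (5.9), $\gamma_1=\gamma_\tau+o\{D(x)^{1/2}\}$. Hence
$$\{\tfrac16-o(1)\}\,nE\psi(|\xi_1|)\le b(x)\le nE\psi(|\xi_1|),$$
and $b_n\asymp D_n$ by Lemma 5.1.

Both sums in $b_X$ have i.i.d. terms. The terms of the first are non-negative and uniformly $o(1/N)$, so its variance is $o\{D(x)/N\}=o\{D(x)^2\}$. By Cauchy–Schwarz, the second has mean $O\{D(x)^{1/2}\}$ and variance $O\{D(x)/N\}$. Thus $E|b_X-b(x)|=o\{D(x)\}$. Since $ED_X=D(x)$, Lemma 5.4 and (5.1) give (3.3).

Given the design, $L(x)$ and $L(x+hu)$ are independent if $|u|_\infty>2R$. Otherwise, Lemma 5.3, (5.2) and Lindeberg's theorem show that, uniformly over pairs of points in $S_n$,
$$\mathrm{Cov}_X\{L(x),L(x+hu)\}-2|V^{-1/2}(x)V(x,u)V^{-1/2}(x)|^2\to0 .$$
By (5.1) and the continuity of translation in $L^1$, $\mathrm{Var}_XZ_n\to\sigma^2>0$ in probability.

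Split the integral over cubes of side $h$. Given the design, $Z_n$ is then a sum of $O(h^{-d})$ centred terms with third absolute moments $O(h^{3d/2})$. Their dependency graph has bounded degree, so the theorem of Chen and Shao applies. $\square$

**Proof of Theorem 3.2.** Define
$$\Lambda_n'=\int_{S_n}\ell_\iota(x)I(\mathcal E_x)\pi(x)\,dx\le\Lambda_{n,\iota}.$$
By Lemma 5.2, equality holds with probability tending to one if $N/\log n\to\infty$. We prove (3.2) for $\Lambda_n'$, assuming only $N\to\infty$.

The EL ratio is invariant under invertible linear maps. So $\ell_\iota(x)=\ell_e$, where $e_i=-N^{-1/2}V^{-1/2}W_i\Delta_i$ if $\iota=0$. If $\iota=1$, then $\Delta_i$ is replaced in this formula by $(\sum_jW_j)^{-1}\sum_jW_j\Delta_j$. For $v\in R^{nk}$, put
$$t_v(x)=N^{-1/2}V^{-1/2}\sum_iW_iv_i,\qquad\text{so that}\qquad|t_v(x)|^2\le C\sum_{i\in\mathcal I(x)}|v_i|^2 .$$
In both cases $\sum_ie_i=-t_\Delta$, $\zeta\le C\max_i|\Delta_i|=o_p(1)$, and $\int_{S_n}\rho^2\le Ch^d|\Delta|^2$. Lemmas 5.3 and 5.5 and Cauchy–Schwarz give
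$$\Lambda_n'=\mu_n+h^{d/2}Z_n-2\int_{S_n}\lambda^{\mathrm T}t_\Delta\,\pi+O_p(N^{-1/2}h^{d/2}|\Delta|+h^d|\Delta|^2).\tag{5.14}$$
The remainder has the required order, because $N^{-1}\le CD_n$ and $h^d|\Delta|^2=o_p(h^{d/2})$.

It remains to treat the linear term. By Lemma 5.4, uniformly in $v$,
$$\Big|\int_{S_n}(E_X\lambda)^{\mathrm T}t_v\,\pi\Big|\le Ch^{d/2}|v|\Big(\int_{S_n}D_X\,\pi\Big)^{1/2}=O_p(h^{d/2}D_n^{1/2})\,|v|.\tag{5.15}$$
Let $\mathcal L(v)=\int_{S_n}(\lambda-E_X\lambda)^{\mathrm T}t_v\,\pi$, which is linear in $v$. Split it over cubes of side $h$. By Lemma 5.3, the conditional sub-Gaussian norm of each piece is at most $Ch^d(\sum|v_i|^2)^{1/2}$, the sum being over the design points within sup-distance $Rh$ of the cube.

The pieces fall into a bounded number of classes, within each of which they are conditionally independent. Therefore
$$\|\mathcal L(v)\|_{\psi_2}\le Ch^d|v|.\tag{5.16}$$
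Talagrand's inequality, applied to $\pm\mathcal L$, gives
$$E_X\sup_{v\in\mathcal D_n}|\mathcal L(v)|\le Ch^dw(\mathcal D_n)=o_p(h^{d/2}).$$
This proves (3.2). Finally, by (B),
$$h^{d/2}D_n^{1/2}|\Delta|=o_p\{(h^{d/2}D_n)^{1/2}\}=o_p(b_n+h^{d/2}).$$
The other assertions are contained in Lemma 5.6 and the bounds following (5.5). $\square$

**Proof of Theorem 3.1.** We begin with (iii). Let $T_n$ count the indices $i$ such that

- $X_i$ is a Lebesgue density point of $\{\pi>0\}$;
- $|\epsilon_i|\ge c_0$;
- no other design point is within sup-distance $3Rh$ of $X_i$.

By (5.5), $ET_n\ge cne^{-CN}$. The counted points are $3Rh$-separated, so changing one observation changes $T_n$ by a bounded amount. The Efron–Stein inequality gives $\mathrm{Var}\,T_n\le Cn$. Thus $P(T_n\ge1)\to1$ if $N\le c\log n$ with $c$ small.

Take a counted index $i$ and $x$ sufficiently near $X_i$. All local residuals vanish except the $i$th, which equals $W_i(x)(\epsilon_i-\Delta_i)$. It is non-zero when $\max_j|\Delta_j|<c_0$. Then $\ell_\iota(x)=\infty$ on a set of positive $\pi$-measure, which proves (iii).

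Next suppose (3.1). Since $D_n\ge c/N$, we have $nh^{3d/2}\to\infty$, and hence $N/n^{1/3}\to\infty$. Theorem 3.2 gives
$$h^{-d/2}(\Lambda_{n,\iota}-k)=Z_n-\iota h^{2-d/2}\{a_0+o_p(1)\}+o_p(1).$$
This proves (ii) and the sufficiency in (i).

For the necessity, suppose that the normal limit in (i) holds. By (iii), $N$ has no bounded subsequence, so $N\to\infty$. The expansion of $\Lambda_n'$ gives
$$h^{-d/2}(\Lambda_{n,\iota}-k)\ge Z_n+\{1+o_p(1)\}h^{-d/2}b_n+o_p(1).$$
If $h^{-d/2}b_n$ had a limit in $(0,\infty]$ along a subsequence, then $\liminf P(\Lambda_{n,\iota}>k)>1/2$ along it. This contradicts the normal limit. So $h^{-d/2}b_n\to0$, and (3.1) follows from $b_n\asymp D_n$. $\square$

**Proof of Corollary 3.1.** Each condition in the corollary implies $N\to\infty$, and then $D_n\ge c/N$. For $2<p\le4$, the inequality $\log(1+t^4)\le Ct^p$ gives $D_n\le CN^{1-p/2}$ when the $p$th conditional moments are bounded. This proves the first claim, (a) and (b).

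Under the tail condition in (c),
$$D_n\asymp N\int_0^\infty\min\{1,(sN^{1/2})^{-p}\}\frac{s^3}{1+s^4}\,ds .$$
This is of order $N^{1-p/2}$ for $p<4$, and of order $N^{-1}\log N$ for $p=4$. In the latter case, either of the two conditions to be compared implies $\log N\asymp\log n$. $\square$

**Proof of Theorem 3.3.** Let $v_i=c_n\Gamma_n(X_i)I(X_i\in S^+)$, so that $|v|\le Ch^{-d/4}$. In the proof of Theorem 3.2, add $N^{-1/2}V^{-1/2}W_iv_i$ to $e_i$. Then $\sum_ie_i=t_v-t_\Delta$.

Under (3.1), the integrated error in Lemma 5.5 is $o_p(h^{d/2})$. So is the linear term, by (5.15), (5.16) and the bound on $\mathcal L(\Delta)$. Moreover,
$$|B(t_v-t_\Delta)-B(t_v)|\le C|t_\Delta|(|t_v|+|t_\Delta|),$$
and the integral of the right-hand side is $o_p(h^{d/2})$.

Finally, $h^{-d/4}t_v$ is bounded on $S_n$. It converges to $V^{-1/2}f\Gamma$ in $L^2(S)$, in probability, because its variance is $O(1/N)$ and its mean is a kernel smooth of $f\Gamma_n$ multiplied by $V^{-1/2}$. Lemma 5.5 and bounded convergence give
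$$h^{-d/2}\int_{S_n}B(t_v)I(\mathcal E_x)\,\pi\to\beta_\Gamma$$
in probability. The result follows from Lemma 5.6. $\square$

**Proof of Theorem 3.4.** The errors $\omega_i\epsilon_i$ satisfy (A.2) and (A.3) with the same $\Sigma$. Mark the corresponding quantities by a star; then $D_n^*\asymp D_n$.

Apply Lemma 5.5 with $e_i=N^{-1/2}V^{-1/2}W_i\omega_i(v_i-\Delta_i)$, where $v=0$ under $H_0$ and $v$ is as in the previous proof under $H_{1n}$. Averaging over the multipliers gives
$$E(|t|^2\,|\,\text{data})\le CN^{-1}\sum_{i\in\mathcal I(x)}|v_i-\Delta_i|^2 .$$
By Cauchy–Schwarz,
$$\Lambda_n^*=\mu_n^*+h^{d/2}Z_n^*+O_p(N^{-1/2}h^{d/2}|v-\Delta|)+o_p(h^{d/2}).\tag{5.17}$$

We now use the two-copy argument of Hoeffding (1952). Let $Z_n^{**}$ be formed from an independent copy $\omega'$ of the multipliers. Given the design, the sums $\sum_i\omega_i\xi_i(x)$ and $\sum_i\omega_i'\xi_i(x')$ are uncorrelated. The proof of Lemma 5.6, applied to linear combinations, shows that $Z_n^*$ and $Z_n^{**}$ converge jointly to independent $N(0,\sigma^2)$ variables.

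The conditional distribution function of $Z_n^*$ thus has mean tending to $\Phi(\cdot/\sigma)$ and variance tending to zero. Whenever the $O_p$ term in (5.17) is $o_p(h^{d/2})$, it follows that
$$\hat q_\alpha=\mu_n^*+h^{d/2}\{\sigma z_\alpha+o_p(1)\}.\tag{5.18}$$
Under (3.1), (5.18) holds and $\mu_n^*=k+o_p(h^{d/2})$, which proves (i). Under the conditions of (ii), (5.18) holds and $\mu_n^*=\mu_n$ exactly, so (ii) follows from Theorem 3.2.

For (iii), put $\kappa(x)=nE|\xi_1|^4$ and $\gamma(x)=nE\xi_1^{\otimes3}$. Uniform integrability of the fourth powers gives
$$b_n=\int\{\tfrac12\kappa-\tfrac13|\gamma|^2\}\pi+o(1/N),$$
$$b_n^*=\int\{\tfrac12E\omega_1^4\,\kappa-\tfrac13(E\omega_1^3)^2|\gamma|^2\}\pi+o(1/N).$$
We have $E\omega_1^4\ge1+(E\omega_1^3)^2$, and $|\gamma|^2\le\{1+o(1)\}\kappa$ as in (5.13). Therefore
$$b_n^*-b_n\ge\tfrac13\int|\gamma|^2\pi-o(1/N)\ge c/N .$$

If $Nh^{d/2}\to\infty$, part (i) applies. If $Nh^{d/2}$ has a finite positive limit along a subsequence, then (3.2), (3.3) and (5.18) give $\limsup P_n<\alpha$ along it. If $Nh^{d/2}\to0$ along a subsequence, then
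$$\Lambda_{n,0}=k+b_n+o_p(1/N),\qquad\hat q_\alpha=k+b_n^*+o_p(1/N),$$
so $P_n\to0$ along it. $\square$
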